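\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\OP}{{\rm OP}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Red}{Red}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The obstacle problem with general measure data]{Dirichlet forms and the two-sided obstacle problem with general measure data}
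\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semilinear elliptic problems with two measurable barriers for the operator of a transient quasi-regular Dirichlet form. The datum may charge exceptional sets. For a nonincreasing, locally quasi-integrable nonlinearity, we prove that a solution exists if and only if the barriers can be separated and the equation without barriers is solvable for one explicit projection of the datum. Separation alone is necessary and sufficient for the existence of a relaxed solution. This solution is unique, is the limit of the penalization method and has the smallest possible reaction. We also prove an existence theorem without monotonicity and a Lewy--Stampacchia inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be the operator of a transient quasi-regular Dirichlet form $(\EE,D[\EE])$, not necessarily symmetric, on $L^2(E;m)$, where $E$ is a Lusin space and $m$ is $\sigma$-finite. This paper is about the system
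\begin{equation}\label{eq1.1}
\left\{
\begin{array}{l}
-Lu=f(\cdot,u)+\mu+\nu,\smallskip\\
h_1\le u\le h_2\quad m\mbox{-a.e.},\smallskip\\
\nu^+\mbox{ acts only where }u\mbox{ meets }h_1,\quad \nu^-\mbox{ only where }u\mbox{ meets }h_2.
\end{array}\right.
\end{equation}
The unknowns are the function $u$ and the reaction $\nu$. The barriers are merely measurable and may be unbounded or infinite. Divergence form operators and fractional Laplacians are the model cases. We write $R$ for the potential operator of $L$.

Our starting point is a theorem of Klimsiak \cite[Theorem 4.4]{K}. It assumes that $\EE$ satisfies the strong sector condition, that $\mu$ is \emph{smooth} with $R|\mu|<\infty$, that $f$ is continuous and nonincreasing in $u$, that each $f(\cdot,y)$ is quasi-integrable, and that $R|f(\cdot,0)|<\infty$. It states that \eqref{eq1.1} has a solution if and only if some difference $v$ of natural potentials satisfies
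\begin{equation}\label{eq1.2}
h_1\le v\le h_2,\qquad R|f(\cdot,v)|<\infty .
\end{equation}
The solution is then unique and is the limit of penalized solutions. A parabolic version, again for smooth measures, is given in \cite{K18}.

Two things change when $\mu$ has a part $\mu_c$ carried by an exceptional set. First, the equation may have no solution even without barriers \cite{BB,V}. This led Brezis, Marcus and Ponce \cite{BMP} to the theory of good and reduced measures, which was extended to symmetric Dirichlet operators in \cite{K16,K21}. Second, the reaction need not be carried by the contact set \cite{DD}, so the last line of \eqref{eq1.1} needs a new meaning.

For one barrier, $f=0$ and a uniformly elliptic operator, Dall'Aglio and Leone \cite{DL} defined the solution as the least supersolution above the barrier. Dall'Aglio and Dal Maso \cite{DD} showed that a barrier with suitable two-sided bounds absorbs $\mu_c^-$. As noted in \cite{KR15}, least supersolutions do not directly help with two barriers. For the Laplacian, Brezis and Serfaty \cite{BSe} treated a two-sided problem whose solution does not depend on $\mu_c$, and Brezis and Ponce \cite{BP05} studied reduced measures for constant barriers. For quasilinear double obstacle problems, solutions defined as limits of approximations are studied in \cite{BCP}. We know of no solvability criterion for a general measure and two general barriers, even for the Laplacian.

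We take data from a vector lattice $\BM$ whose elements we call charges. It contains the class $\BM_0$ of smooth measures used in \cite{K}. For a symmetric regular form with a Green function it contains every Borel measure of finite potential (Remark \ref{rem.borel}). Put $\VV=R\BM$, and let $\KK$ be the set of all $v\in\VV$ satisfying \eqref{eq1.2}. Neither the strong sector condition nor $R|f(\cdot,0)|<\infty$ is assumed anywhere below.

In Section \ref{sec3} we assume only that $f$ is continuous and nonincreasing in $u$. We introduce relaxed solutions, in which $\nu$ may also take up what the nonlinearity cannot accommodate. Theorem \ref{th.rel} says that a relaxed solution exists \emph{for every} $\mu\in\BM$ if and only if $\KK\neq\emptyset$. It is unique, and it is the limit of a wide class of penalization and truncation schemes. It satisfies
\begin{equation}\label{eq1.3}
|u-v|+R|f(\cdot,u)-f(\cdot,v)|+R|\nu|\le R|Lv+f(\cdot,v)+\mu|,\qquad v\in\KK.
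\end{equation}
Thus $u$ is the only element of $\KK$ whose reaction has the least potential. This property replaces the least supersolution when there are two barriers.

Section \ref{sec4} contains the main result, Theorem \ref{th.main}. Let $\Red\phi$ be the least excessive majorant of $\phi$, let $[v]$ be the concentrated part of $-Lv$, and put
\begin{equation}\label{eq1.4}
\mu^h=\mu_c+[\Red(h_1-R\mu_c)]-[\Red(R\mu_c-h_2)].
\end{equation}
If $f$ is also locally quasi-integrable, then \emph{problem \eqref{eq1.1} has a solution if and only if $\KK\ne\emptyset$ and the equation $-Lw=f(\cdot,w)+\mu^h$ has a solution}. In the situation of \cite{K} we have $\mu^h=0$, and the criterion reduces to \eqref{eq1.2}. It was suggested in \cite[Section 2]{K} that local quasi-integrability should suffice when the lifetime is predictable. Corollary \ref{cor.smooth} confirms this with no condition on the lifetime.

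In Section \ref{sec5} we replace monotonicity by a one-sided bound and construct a largest solution. This gives an exact criterion for nonlinearities satisfying a sign condition and an integrability condition of the type used in \cite{K21}. Equations without barriers were treated under a sign condition in \cite{KR18,K21}. Examples \ref{ex.dirac}, \ref{ex.int} and \ref{ex.sign} show that separation alone no longer suffices for a true solution once smoothness of $\mu$, local quasi-integrability or monotonicity is dropped. Section \ref{sec6} contains a Lewy--Stampacchia inequality and stability estimates.

Several ideas are borrowed. The use of the Tanaka--Meyer formula and of successive monotone penalizations follows \cite{K}. The description of concentrated measures by local martingales is from \cite{K16}. Projections onto good measures appear in \cite{BMP,K21}. A reaction measure created by an $x$-dependent absorption appears, for local operators and integrable data, in Wittbold \cite{W}; see also \cite{OP}. The new point is a single normality condition that controls both parts of the reaction and survives monotone limits. As in \cite{K}, the constraints hold $m$-a.e., so thin obstacles are not covered.

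\section{Preliminaries}\label{sec2}

Our terminology is that of \cite{MR} and \cite[Section 2]{K}. Results on regular forms are applied through the transfer method \cite[Chapter VI]{MR}. Let $\{T_t\}$ be the semigroup of $\EE$, and let $(X,P_x)$ be the associated special standard process, with lifetime $\zeta$. ``A.e.'' refers to $m$, and ``a.s.'' means $P_x$-a.s.\ for quasi-every (q.e.) $x$. Martingale properties are also meant under $P_x$ for q.e.\ $x$. We set $w(X_t)=0$ for $\zeta\le t\le\infty$.

For a smooth measure $\gamma$ let $A^\gamma$ be its continuous additive functional, and let $R\gamma(x)=E_xA^\gamma_\zeta$. The space $\BM_0$ consists of the signed smooth measures with $R|\gamma|<\infty$ a.e., or equivalently q.e. For these, $R\gamma(X)+A^\gamma$ is a martingale. We identify a function $\phi$ with $\phi\cdot m$. By transience we can fix a Borel function $g>0$ with $Rg\le1$. A function $\Phi\ge0$ is \emph{locally quasi-integrable} if a.s.\ $\int_0^t\Phi(X_r)\,dr<\infty$ for all $t<\zeta$. A function $p\ge0$ is \emph{excessive} if it is finite a.e.\ and $T_tp\le p$ a.e.\ for $t>0$.

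We use the following standard facts; see \cite[Chapters III, IV]{MR}, \cite[Chapter 4]{FOT} and \cite[Chapter II]{BG}.

\begin{enumerate}
\item[(F1)] Exceptional sets are a.s.\ not visited. An a.e.\ inequality between quasi-continuous functions holds q.e. If $w$ is quasi-continuous, then a.s.\ $w(X)$ is right-continuous, and $w(X_{\tau_j})\to w(X_\tau)$ on $\{\tau<\zeta\}$ for stopping times $\tau_j\nearrow\tau$.
\item[(F2)] An excessive function has a quasi-continuous version, which we always choose. A quasi-continuous $p\ge0$ is excessive if and only if $p(X)$ is a supermartingale.
\item[(F3)] A monotone sequence of excessive functions with an excessive majorant converges q.e.\ to an excessive function. For decreasing sequences this is Doob's convergence theorem, together with the fact that semipolar sets are exceptional \cite{Si,Fi}.
\end{enumerate}

We call an excessive function $p$ a \emph{potential} if
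\begin{equation}\label{eq2.1}
p(X_{\tau_j})\to p(X_\tau)\quad\mbox{a.s. for all stopping times }\tau_j\nearrow\tau\le\infty .
\end{equation}
By (F1), this only asks that the limit be zero on $\{\tau\ge\zeta\}$. The cone $\PP$ of potentials is closed under minima and contains all excessive minorants of its elements. Hence $\VV=\PP-\PP$ is a vector lattice of quasi-continuous functions. Its elements satisfy \eqref{eq2.1} and are a.s.\ bounded along paths. The potentials of class (D) are the regular potentials of \cite[Section IV.3]{BG}. The representation theorem proved there and the Revuz correspondence give the following.

\begin{enumerate}
\item[(F4)] The potentials $p$ with $p(X)$ of class (D) are exactly the natural potentials $R\gamma$, $0\le\gamma\in\BM_0$.
\end{enumerate}

Put $\VV_c=\{s\in\VV:s(X)\mbox{ is a local martingale}\}$. The next lemma is a form of the classical splitting into quasi-bounded and singular parts (cf.\ \cite{AL}).

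\begin{lemma}\label{lm.dec}
Every $u\in\VV$ has a unique decomposition $u=R\gamma+s$ with $\gamma\in\BM_0$ and $s\in\VV_c$. Moreover, $u\in\PP$ if and only if $\gamma\ge0$ and $s\ge0$.
\end{lemma}

\begin{proof}
If $R\gamma\in\VV_c$, then $A^\gamma$ is a continuous local martingale of finite variation, so $\gamma=0$. This gives uniqueness. A nonnegative element of $\VV_c$ is excessive by (F2), hence a potential. It remains to decompose $p\in\PP$.

Under $P_x$ write $p(X)=N-A$, where $N$ is a local martingale and $A$ is predictable and increasing, with $A_0=0$ and $E_xA_\infty\le p(x)$. Let $\sigma_k=\inf\{t\ge0:p(X_t)>k\}$ and $q=\lim_k\,(p-E_\cdot\, p(X_{\sigma_k}))$. For a stopping time $\tau$ put $\tau_k=\tau+\sigma_k\circ\theta_\tau$. A.s.\ $\tau_k=\infty$ for large $k$. On $[\tau,\tau_k]$ the process $p(X)$ is dominated by the integrable variable $k+p(X_{\tau_k})$. The strong Markov property therefore yields
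\[
q(X_\tau)=\lim_kE_x(A_{\tau_k}-A_\tau\,|\,\FF_\tau)=E_x(A_\infty-A_\tau\,|\,\FF_\tau).
\]
In particular $E_xq(X_t)\nearrow q(x)$ as $t\searrow0$, so $q$ is excessive and equals its quasi-continuous version q.e. Since $q\le p$ and $q(X)$ is of class (D), we have $q=R\gamma$ with $\gamma\ge0$. Finally, $(p-q)(X)=N-E_x(A_\infty|\FF_\cdot)$ is a nonnegative local martingale.
\end{proof}

Let $\BM_c$ be a copy of the ordered vector space $\VV_c$, and let $\BM=\BM_0\oplus\BM_c$ carry the product order. We call $\gamma=\gamma_d+\gamma_c\in\BM$ a \emph{charge}, with smooth part $\gamma_d$ and concentrated part $\gamma_c$. Let $R\gamma_c$ be the function in $\VV_c$ corresponding to $\gamma_c$. Then $R:\BM\to\VV$ is a linear bijection, and we denote its inverse by $-L$. By Lemma \ref{lm.dec}, $-Lu\ge0$ if and only if $u\in\PP$. We write
\[
[u]=(-Lu)_c .
\]

\begin{remark}\label{rem.borel}
Suppose that $\EE$ is symmetric and regular and has a Green function $r$. The following facts about Green potentials $\int r(\cdot,y)\,\mu(dy)$ of positive Borel measures, finite a.e., are known. The potential determines the measure, and its excessive minorants are again Green potentials \cite{GG}. A measure with bounded potential is smooth, and for smooth $\mu$ the Green potential is $R\mu$ \cite{FOT}. If $\mu$ is carried by an exceptional set, its potential is a local martingale along $X$ \cite[Theorem 3.6]{K16}.

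It follows that the truncations of a Green potential satisfy \eqref{eq2.1}, and so does the potential itself. Hence Borel measures of finite potential, in particular all finite measures, are charges. Their order and lattice operations are the usual ones, and $\mu=\mu_d+\mu_c$ is the usual decomposition with respect to capacity. A charge $\gamma$ with $R|\gamma|\le R|\mu|$ for such a measure $\mu$ is itself a Borel measure.

The space $\BM$ may be larger. For the Laplacian in a ball, $\VV_c$ also contains the Poisson integrals of singular boundary measures.
\end{remark}

For Borel measures, the next lemma contains the inverse maximum principle and Kato's inequality of \cite{DP,BP04} and \cite[Section 6]{K16}.

\begin{lemma}\label{lm.kato}
\begin{enumerate}
\item[(i)] $\BM_c$, and hence $\BM$, is a vector lattice. The map $u\mapsto[u]$ is a lattice homomorphism of $\VV$ onto $\BM_c$.
\item[(ii)] If $u\in\VV$ and $\gamma=(-Lu)_d$, then $(-Lu^+)_d\le\one_{\{u>0\}}\gamma-\one_{\{u=0\}}\gamma^-$.
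\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $u=R\gamma+s$ as in Lemma \ref{lm.dec}. If $u\ge0$, then $s\ge-R|\gamma|$. For a localizing sequence $\tau_j\nearrow\infty$ we get
\[
s(x)=E_xs(X_{\tau_j})\ge-E_xR|\gamma|(X_{\tau_j})\to0.
\]
So $[\,\cdot\,]$ preserves order. For arbitrary $u$ it follows that $[u^+]$ majorizes $[u]$ and $0$. If $\sigma\in\BM_c$ is another majorant, then $u^+\le R\sigma+R|\gamma|$, whence $[u^+]\le\sigma$. Thus $[u^+]=[u]\vee0$.

(ii) By the Tanaka--Meyer formula \cite[Theorem IV.70]{P}, the process
\[
u^+(X_t)-\int_0^t\one_{\{u(X)_{r-}>0\}}\,du(X_r)
\]
is increasing. It differs by a local martingale from the continuous process $\int_0^t\one_{\{u>0\}}(X_r)\,dA^\gamma_r-A_t^{(-Lu^+)_d}$. The latter is therefore increasing, so $(-Lu^+)_d\le\one_{\{u>0\}}\gamma$. Applying this to $-u$ and using $u^+=u+u^-$, we also get $(-Lu^+)_d\le\one_{\{u\ge0\}}\gamma$. The two bounds give (ii).
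\end{proof}

\begin{definition}
For $w\in\VV$ and $\gamma\in\BM$, we say that \emph{$\gamma\le0$ on $\langle w>0\rangle$} if
\[
\gamma_d^+(\{w>0\})=0\qquad\mbox{and}\qquad\gamma_c^+\wedge[w]^+=0 .
\]
We say that $\gamma\ge0$ there if $-\gamma\le0$ there. Both $\langle u>v\rangle$ and $\langle v<u\rangle$ stand for $\langle u-v>0\rangle$.
\end{definition}

The second condition accounts for the exceptional set on which $w$ has a positive singularity. The property is preserved under addition of charges, and it is unchanged if $w$ is replaced by $w^+$.

\begin{lemma}\label{lm.sign}
Let $w\in\VV$.
\begin{enumerate}
\item[(i)] If $-Lw\le0$ on $\langle w>0\rangle$, then $w\le0$.
\item[(ii)] Let $-Lw+b=\eta$, where $b\ge0$ on $\langle w>0\rangle$ and $b\le0$ on $\langle w<0\rangle$. Then $-Lw^\pm+b^\pm\le\eta^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $[w]^+=[w]^+\wedge[w]^+=0$. So $-Lw^+\le0$ by Lemma \ref{lm.kato}, and $w^+=0$.

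(ii) By symmetry it suffices to treat the upper sign. By Lemma \ref{lm.kato}(ii), the measure $(-Lw^+)_d+b_d^+$ is at most $\eta_d$ on $\{w>0\}$, at most $b_d^+-(b_d-\eta_d)^+$ on $\{w=0\}$, and at most $0$ on $\{w<0\}$. Each bound is at most $\eta_d^+$. The positive charges $[w]^++b_c^+$ and $[w]^-+b_c^-$ are disjoint, and their difference is $\eta_c$. Hence $[w]^++b_c^+=\eta_c^+$.
\end{proof}

\begin{lemma}\label{lm.mon}
Let $\{w_n\}\subset\VV$ be monotone, and suppose that $-Lw_n^\pm\le\eta_\pm$ for two positive charges $\eta_\pm$. Then $w_n$ converges q.e.\ to some $w\in\VV$, and $w^\pm\le R\eta_\pm$.
\end{lemma}

\begin{proof}
Apply (F3) to the monotone sequences of potentials $R\eta_\pm-w_n^\pm$, which are bounded by $R\eta_\pm$.
\end{proof}

\begin{lemma}\label{lm.loc}
Let $u_n,u\in\VV$, $u_n\to u$ q.e.\ and $|u_n|\le p\in\PP$. Let $U=\{\psi>0\}$ with $\psi$ quasi-continuous, and let $\eta\in\BM_0$. Suppose that $\phi_n\to\phi$ and $|\phi_n|\le\Phi$ a.e.\ on $U$, where $R\Phi<\infty$. If $(-Lu_n)_d\le\eta+\phi_n$ on $U$ for all $n$, then $(-Lu)_d\le\eta+\phi$ on $U$.
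\end{lemma}

\begin{proof}
Subtracting $R(\eta+\one_U\phi_n)$ from $u_n$ and enlarging $p$, we may assume that $\eta=0$ and $\phi_n=0$. Let $\tau=\inf\{t\ge0:X_t\notin U\}$ and $\sigma_k=\inf\{t\ge0:p(X_t)>k\}$. Stopped at $\tau\wedge\sigma_k$, each $u_n(X)$ is a local submartingale dominated by the integrable variable $k+p(X_{\sigma_k})$. Hence the stopped process $u(X)$ is a submartingale.

With $\gamma=(-Lu)_d$, this shows that $A^\gamma$ is nonincreasing on $[0,\tau]$. So $A_\tau^{\gamma^+}=0$ a.s. By the Markov property, $A^{\gamma^+}$ is a.s.\ constant on all the intervals $[r,r+\tau\circ\theta_r]$ with $r$ rational. Since $\psi(X)$ is right-continuous, these intervals cover $\{t:X_t\in U\}$ up to a countable set. Thus $\int\one_U(X)\,dA^{\gamma^+}=0$, that is, $\gamma^+(U)=0$.
\end{proof}

We also need test functions. The second construction below is classical (cf.\ \cite[Section 5.1]{FOT}).

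\begin{lemma}\label{lm.test}
\begin{enumerate}
\item[(i)] If $\psi\ge0$ is quasi-continuous, there is $w\in R\BM_0$ with $0\le w\le\psi$ and $\{w>0\}=\{\psi>0\}$ q.e.
\item[(ii)] If $\Phi$ is locally quasi-integrable, there is a quasi-continuous $e>0$ with $R(e\Phi)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\tau_j=\inf\{t>0:\psi(X_t)\le1/j\}$ and
\[
w_j=E_\cdot\int_0^{\tau_j}g(X_t)\,dt=Rg-E_\cdot\, Rg(X_{\tau_j}).
\]
The last term is an excessive minorant of $Rg$. Q.e.\ we have $w_j\le1$, $w_j>0$ on $\{\psi>1/j\}$, and $w_j=0$ on $\{\psi<1/j\}$. So $w_j\le j\psi$. The function $w=\sum_j2^{-j}j^{-1}w_j$ has the required properties by (F3) and (F4).

(ii) Put $e=E_\cdot\int_0^\zeta\exp(-\int_0^t\Phi(X_r)\,dr)\,g(X_t)\,dt$. Then $e>0$ q.e. The Markov property and Fubini's theorem give $e+R(e\Phi)=Rg$. In particular $e\in R\BM_0$.
\end{proof}

In a vector lattice, we say that $b$ \emph{lies between} $a$ and $c$ if $a\wedge c\le b\le a\vee c$. In that case $|a-b|+|b-c|=|a-c|$. Consequently,
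\begin{equation}\label{eq2.2}
b\mbox{ between }a\mbox{ and }c,\quad c\mbox{ between }a\mbox{ and }b\quad\Longrightarrow\quad b=c.
\end{equation}
The median $\med(a,b,c)=(a\wedge b)\vee(b\wedge c)\vee(a\wedge c)$ lies between any two of its arguments.

\section{Relaxed obstacle problem}\label{sec3}

Let $f:E\times\BR\to\BR$, $h_1:E\to[-\infty,\infty)$ and $h_2:E\to(-\infty,\infty]$ be Borel functions with $h_1\le h_2$, and let $\mu\in\BM$. We write $f(u)$ for $f(\cdot,u(\cdot))$ and put
\[
\CC=\{v\in\VV:h_1\le v\le h_2\mbox{ a.e.}\},\qquad\KK=\{v\in\CC:R|f(v)|<\infty\}.
\]
The following hypotheses will be used.
\begin{enumerate}
\item[(A1)] $f(x,\cdot)$ is nonincreasing for all $x$.
\item[(A2)] $f(x,\cdot)$ is continuous for all $x$.
\item[(A3)] $\sup_{|y|\le k}|f(\cdot,y)|$ is locally quasi-integrable for all $k$.
\item[(A4)] $\KK\neq\emptyset$.
\end{enumerate}
Under (A1), an element of $\VV$ lying between two elements of $\KK$ belongs to $\KK$. Under (A3), $\sup_{|y|\le|v|}|f(\cdot,y)|$ is locally quasi-integrable for every $v\in\VV$, because $v(X)$ has bounded paths. Hypothesis (A3) is not needed in this section.

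\begin{definition}
A charge $\nu$ is \emph{normal} to a set $\mathcal D\subset\VV$ at $u\in\mathcal D$ if, for every $v\in\mathcal D$,
\[
\nu\le0\mbox{ on }\langle u>v\rangle\qquad\mbox{and}\qquad\nu\ge0\mbox{ on }\langle u<v\rangle .
\]
\end{definition}

\begin{definition}
Let $u\in\KK$ and $\nu\in\BM$ satisfy $-Lu=f(u)+\mu+\nu$. We call $(u,\nu)$ a \emph{solution} of $\OP(f+d\mu,h_1,h_2)$ if $\nu$ is normal to $\CC$ at $u$. We call it a \emph{relaxed solution} if $\nu$ is normal to $\KK$ at $u$.
\end{definition}

Every solution is a relaxed solution. Corollary \ref{cor.smooth} will show that our solutions agree with those of \cite{K} in the setting of that paper. Since $[u]=\mu_c+\nu_c$, we have $\nu_c^+\wedge[u-v]^+=([u]-\mu_c\vee[v])^+$, and similarly for negative parts. So the conditions that $v$ imposes on $\nu_c$ say exactly that
\begin{equation}\label{eq3.1}
[u]\mbox{ lies between }\mu_c\mbox{ and }[v].
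\end{equation}
A charge normal to all of $\VV$ is zero, as one sees by taking $v=u\pm(Rg+R|\nu_c|)$. Thus, without barriers, a solution is simply a solution of the equation.

\begin{proposition}\label{pr.con}
Assume {\rm(A1)}. For $i=1,2$ let $(u_i,\nu_i)$ be a relaxed solution of $\OP(f+d\mu_i,h_1,h_2)$. Then
\[
-L(u_1-u_2)^\pm+(f(u_2)-f(u_1))^\pm+(\nu_2-\nu_1)^\pm\le(\mu_1-\mu_2)^\pm .
\]
\end{proposition}

\begin{proof}
Put $w=u_1-u_2$. Both $f(u_2)-f(u_1)$ and $\nu_2-\nu_1$ are $\ge0$ on $\langle w>0\rangle$ and $\le0$ on $\langle w<0\rangle$. The former vanishes on $\{w=0\}$. So their sum $b$ satisfies $b^\pm=(f(u_2)-f(u_1))^\pm+(\nu_2-\nu_1)^\pm$, and Lemma \ref{lm.sign}(ii) applies.
\end{proof}

\begin{corollary}\label{cor.min}
Under {\rm(A1)} there is at most one relaxed solution $(u,\nu)$. For $v\in\KK$ and $\eta=Lv+f(v)+\mu$, it satisfies
\begin{equation}\label{eq3.2}
-L(u-v)^\pm+(f(v)-f(u))^\pm+\nu^\mp\le\eta^\pm .
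\end{equation}
In particular, \eqref{eq1.3} holds.
\end{corollary}

\begin{proof}
The pair $(v,0)$ is a relaxed solution with datum $\mu-\eta$. Apply Proposition \ref{pr.con}. To get \eqref{eq1.3}, add the two inequalities in \eqref{eq3.2} and apply $R$.
\end{proof}

If $h_2\equiv\infty$, a solution has $\nu\ge0$, and \eqref{eq3.2} shows that $u$ is the least supersolution in $\KK$. This is the property used as a definition in \cite{DL}.

\begin{proposition}\label{pr.comp}
For $i=1,2$ let $f_i$ satisfy {\rm(A1)}, and let $(u_i,\nu_i)$ be a relaxed solution of $\OP(f_i+d\mu_i,h_1^i,h_2^i)$. Suppose that $\mu_1\le\mu_2$, $h_1^1\le h_1^2$, $h_2^1\le h_2^2$, and that $f_1(x,y)\le f_2(x,y)$ whenever $h_1^2(x)\le y\le h_2^1(x)$. Then $u_1\le u_2$.
\end{proposition}

\begin{proof}
A.e.\ on $\{u_1>u_2\}$, both functions take values in $[h_1^2,h_2^1]$. There we have $f_1(u_1)\le f_2(u_2)$, and both $f_1(u_2)$ and $f_2(u_1)$ lie between these two values. Hence $u_1\wedge u_2$ belongs to the class $\KK$ of the first problem, and $u_1\vee u_2$ to that of the second. So $\nu_1\le0\le\nu_2$ on $\langle u_1>u_2\rangle$, and Lemma \ref{lm.sign}(i) applies to $u_1-u_2$.
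\end{proof}

Define
\[
F(x,y)=\left\{\begin{array}{ll}+\infty,&y<h_1(x),\\ f(x,y),&h_1(x)\le y\le h_2(x),\\ -\infty,&y>h_2(x).\end{array}\right.
\]
We shall approximate $F$ by functions $f_n$ such that
\begin{equation}\label{eq3.3}
f_n\mbox{ satisfies (A1), (A2)},\qquad|f_n(x,y)|\le|f(x,y)|\mbox{ if }h_1(x)\le y\le h_2(x).
\end{equation}
The next lemma is the key step.

\begin{lemma}\label{lm.key}
Assume {\rm(A1), (A2), (A4)} and \eqref{eq3.3}. Suppose that $f_n(x,y)\searrow F(x,y)$ whenever $y\ge h_1(x)$, and that $\OP(f_n+d\mu,h_1,\infty)$ has a relaxed solution $(u_n,\nu_n)$ for every $n$. Then $\OP(f+d\mu,h_1,h_2)$ has a relaxed solution $(u,\nu)$, and $u_n\searrow u$ q.e.

The symmetric statement holds for $f_n\nearrow F$ on $\{y\le h_2\}$ and the problems $\OP(f_n+d\mu,-\infty,h_2)$.
\end{lemma}

\begin{proof}
By Proposition \ref{pr.comp}, $\{u_n\}$ is nonincreasing. Let $v\in\KK$. By \eqref{eq3.3}, $v$ belongs to the class $\KK$ of each approximating problem. Put $\eta_\pm=(\mu+Lv)^\pm+|f(v)|$. By \eqref{eq3.2},
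\[
-L(u_n-v)^\pm\le\eta_\pm,\qquad R|f_n(u_n)|\le R(\eta_++\eta_-+|f(v)|).
\]
Lemma \ref{lm.mon} shows that $u_n\searrow u\in\VV$ q.e.\ and that $(u-v)^\pm\le R\eta_\pm$. By Lemma \ref{lm.kato}(i),
\[
([u]-[v])^\pm\le(\mu_c-[v])^\pm .
\]
This is \eqref{eq3.1}.

Next we show that $u\in\KK$. Clearly $u\ge h_1$ a.e. By Fatou's lemma, $\ell=\liminf_n|f_n(u_n)|$ has a finite potential, so it is finite a.e. Since $f_n(u_n)\le f_n(u)\to F(u)$, we get $u\le h_2$ and $f^-(u)\le\ell$ a.e. On $\{u\ge v\}$ we have $f^+(u)\le f^+(v)$. On $\{u<v\}$ we eventually have $u_n<v\le h_2$, so $f_n(u_n)\ge f(u_n)\to f(u)$, and $f^+(u)\le\ell$. Hence $R|f(u)|<\infty$. Define $\nu=-Lu-f(u)-\mu$.

It remains to check the conditions on $\nu_d$. On $\{u>v\}$ we have $u_n>v$ for all $n$, and therefore
\[
(-Lu_n)_d\le\mu_d+f_n(u_n)\le\mu_d+f_n(v).
\]
On $\{u_j<v\}$ the reverse inequalities hold for $n\ge j$, and these sets increase to $\{u<v\}$. Also $f_n(v)\to f(v)$ and $|f_n(v)|\le|f(v)|$ a.e. Lemma \ref{lm.loc} now gives
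\[
\nu_d\le f(v)-f(u)\mbox{ on }\{u>v\},\qquad\nu_d\ge f(v)-f(u)\mbox{ on }\{u<v\}.
\]
This holds for every $v\in\KK$. As in Minty's argument, replace $v$ by $u+t(v-u)\in\KK$, $0<t<1$. The two sets do not change, and by (A1) and (A2) the right-hand sides tend monotonically to $0$ as $t\searrow0$. Hence $\nu_d\le0$ on $\{u>v\}$ and $\nu_d\ge0$ on $\{u<v\}$.

The symmetric statement follows by changing signs.
\end{proof}

\begin{theorem}\label{th.rel}
Assume {\rm(A1), (A2)}, and let $\mu\in\BM$.
\begin{enumerate}
\item[(i)] $\OP(f+d\mu,h_1,h_2)$ has a relaxed solution $(u,\nu)$ if and only if {\rm(A4)} holds. The relaxed solution is unique.
\item[(ii)] Assume {\rm(A4)}. Let $f_n$ satisfy \eqref{eq3.3} and converge pointwise to $F$. Let $(u_n,\nu_n)$ be the relaxed solution of $\OP(f_n+d\mu,-\infty,\infty)$. Then $u_n\to u$ q.e., and for $q\in(0,1)$ and q.e.\ $x$,
\[
E_x\sup_{t\ge0}|u_n(X_t)-u(X_t)|^q\to0 .
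\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Necessity is part of the definition, and uniqueness is Corollary \ref{cor.min}.

Suppose first that there are no barriers, that $|f|\le Ng$, and that $f(x,\cdot)$ is Lipschitz with constant $Ng(x)$. Put
\[
R'\phi=E_\cdot\int_0^\zeta\exp\Big(-N\int_0^tg(X_r)\,dr\Big)\phi(X_t)\,dt .
\]
By Jensen's inequality, $R'(Ng)\le1-e^{-N}$. The map $y\mapsto f(x,y)+Ng(x)y$ is Lipschitz with constant $Ng(x)$. Hence $w\mapsto R'(f(w+R\mu)+Ngw)$ is a strict contraction of $L^\infty(E;m)$. Since $R'\phi=R(\phi-NgR'\phi)$, its fixed point satisfies $w=Rf(w+R\mu)$. So $(w+R\mu,0)$ is a solution.

In the general case choose $v\in\KK$. Replace $u$, $h_i$, $f(x,y)$ and $\mu$ by $u-v$, $h_i-v$, $f(x,y+v(x))-f(x,v(x))$ and $\mu+f(v)+Lv$. After a change on a null set, we may then assume that $h_1\le0\le h_2$ and $f(\cdot,0)=0$. The functions $F^\pm(x,\cdot)$ are monotone and lower semicontinuous. Put
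\[
\Psi_n^\pm(x,y)=ng(x)\wedge\inf_{z\in\mathbb Q}\{F^\pm(x,z)+ng(x)|y-z|\}.
\]
These functions are bounded by $ng$, Lipschitz with constant $ng$, and increase to $F^\pm$. Moreover, $\Psi_n^+$ is nonincreasing in $y$ and vanishes for $y\ge0$, while $\Psi_n^-$ is nondecreasing and vanishes for $y\le0$.

By the first step, the equation with nonlinearity $\Psi_n^+-\Psi_k^-$ is solvable. Let $n\to\infty$. The symmetric form of Lemma \ref{lm.key} gives a relaxed solution of $\OP(f^+-\Psi_k^-+d\mu,h_1,\infty)$. Now let $k\to\infty$. Lemma \ref{lm.key} gives a relaxed solution of $\OP(f+d\mu,h_1,h_2)$.

(ii) The pairs $(u_n,\nu_n)$ exist by (i) and \eqref{eq3.3}. Put
\[
\bar f_n(x,y)=\sup_{j\ge n}f_j(x,y\vee h_1(x)).
\]
This function is finite, nonincreasing and lower semicontinuous in $y$, hence right-continuous. For $h_1(x)\le z<y$ and $N>n$,
\[
\bar f_n(x,y-)\le\max\Big\{\max_{n\le j<N}f_j(x,y),\ \sup_{j\ge N}f_j(x,z)\Big\}.
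\]
Letting $N\to\infty$ and then $z\nearrow y$ gives $\bar f_n(x,y-)\le\bar f_n(x,y)$. Thus $\bar f_n$ satisfies \eqref{eq3.3}, and $\bar f_n\searrow F$ on $\{y\ge h_1\}$.

By (i), $\OP(\bar f_n+d\mu,h_1,\infty)$ has a relaxed solution, with first component $\bar u_n$. Proposition \ref{pr.comp} and Lemma \ref{lm.key} give $u_n\le\bar u_n\searrow u$. In the same way we find $\underline u_n\in\VV$ with $u_n\ge\underline u_n\nearrow u$. So $|u_n-u|\le w_n:=\bar u_n-\underline u_n\searrow0$ q.e.

Fix $\varepsilon>0$. The times $\tau_n=\inf\{t:w_n(X_t)>\varepsilon\}$ increase to some $\tau$. If all $\tau_n$ are finite, then \eqref{eq2.1} gives $w_j(X_\tau)=\lim_nw_j(X_{\tau_n})\ge\varepsilon$ for every $j$. This event has probability zero. Hence $\sup_tw_n(X_t)\to0$ a.s. Finally, $w_1\le p$ for some $p\in\PP$, and $P_x(\sup_tp(X_t)>\lambda)\le p(x)/\lambda$. The assertion follows by dominated convergence.
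\end{proof}

\begin{remark}
Part (ii) applies to
\[
f_n(x,y)=f(x,y)+n(y-h_1(x))^--k_n(y-h_2(x))^+
\]
for any $k_n\to\infty$. This is the first scheme of \cite[Theorem 4.4]{K}, and Lemma \ref{lm.key} covers the second. Part (ii) also applies to $\med(-ng,f_n,ng)$. For that choice $\nu_n=0$, so $u_n$ solves the truncated penalized equation exactly, whatever $\mu$ is.
\end{remark}

\section{Two-sided obstacle problem}\label{sec4}

We now determine when the relaxed solution is a solution. The smooth and concentrated parts of $\nu$ can be treated separately. Consider the minimality condition of \cite{K}:
\begin{equation}\label{eq4.1}
\int_E(u-h_1^*)\,d\nu_d^+=\int_E(h_2^*-u)\,d\nu_d^-=0
\end{equation}
for all quasi-continuous $h_1^*,h_2^*$ with $h_1\le h_1^*\le u\le h_2^*\le h_2$ a.e.

\begin{lemma}\label{lm.smooth}
Let $u\in\CC$. Then $\nu_d$ is normal to $\CC$ at $u$ if and only if \eqref{eq4.1} holds. Under {\rm(A2), (A3)} and for $u\in\KK$, both conditions hold as soon as $\nu_d$ is normal to $\KK$ at $u$.
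\end{lemma}

\begin{proof}
Taking $h_1^*=u\wedge v$ and $h_2^*=u\vee v$ with $v\in\CC$, we see that \eqref{eq4.1} implies normality to $\CC$. The converse is the case $f=0$ of the last assertion.

To prove that assertion, let $\Phi=\sup_{|y|\le|u|+1}|f(\cdot,y)|$, and take $e$ from Lemma \ref{lm.test}(ii). Apply Lemma \ref{lm.test}(i) to $\min\{u-h_1^*,1,(e-1/j)^+\}$, and call the resulting function $w_j$. Then $u-w_j\in\CC$ and
\[
|f(u-w_j)|\le|f(u)|+je\Phi .
\]
So $u-w_j\in\KK$, and $\nu_d^+$ vanishes on $\{w_j>0\}=\{u>h_1^*\}\cap\{e>1/j\}$. Letting $j\to\infty$ gives the first equality in \eqref{eq4.1}. The second is symmetric.
\end{proof}

If $\phi$ has an excessive a.e.\ majorant, it has a least one, $\Red\phi$. Indeed, such majorants are closed under minima, so their essential infimum is the limit of a decreasing sequence of them, and (F3) applies.

\begin{proposition}\label{pr.proj}
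Suppose that $\CC\neq\emptyset$. There is exactly one $\mu^h\in\{[v]:v\in\CC\}$ that lies between $\mu_c$ and $[v]$ for all $v\in\CC$. It is given by \eqref{eq1.4}. If $h_1,h_2\in\VV$, then $\mu^h=\med([h_1],\mu_c,[h_2])$. If $h_1,h_2$ are bounded, then $\mu^h=0$.
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{eq2.2}. For existence take $\mu^h=[u]$, where $u$ is given by Theorem \ref{th.rel} with $f=0$, and use \eqref{eq3.1}.

Since $h_1-R\mu_c\le R(-Lu-\mu_c)^+$ a.e., the function $p=\Red(h_1-R\mu_c)$ is a potential, and $[p]\le(\mu^h-\mu_c)^+$. On the other hand, $v=u\wedge(R\mu_c+p)$ belongs to $\CC$, so
\[
\mu^h\le\mu_c\vee[v]\le\mu_c+[p].
\]
Thus $(\mu^h-\mu_c)^+=[p]$. The negative part is handled in the same way, and \eqref{eq1.4} follows.

If $h_1,h_2\in\VV$, then $[h_1]\le[v]\le[h_2]$ for $v\in\CC$. So the concentrated charge of $\med(h_1,R\mu_c,h_2)\in\CC$ has the defining property of $\mu^h$. If $v\in\VV$ is bounded, then $(R[v])(X)$ is a local martingale of class (D) tending to zero, so $[v]=0$.
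\end{proof}

By \eqref{eq3.1} and Lemma \ref{lm.smooth}, a pair $(u,\nu)\in\KK\times\BM$ satisfying the equation is a solution if and only if
\begin{equation}\label{eq4.2}
\mbox{\eqref{eq4.1} holds}\qquad\mbox{and}\qquad[u]=\mu^h .
\end{equation}

Assume (A1), (A2) and (A4). For $\sigma\in\BM_c$ let $\sigma^*=[w]$, where $w$ is the first component of the relaxed solution of $\OP(f+d\sigma,-\infty,\infty)$. By Theorem \ref{th.rel}(ii), $w$ is the limit of the solutions with truncated nonlinearity. So in the settings of \cite{BMP,K16}, $\sigma^*$ is the reduced measure of $\sigma$.

\begin{theorem}\label{th.main}
Assume {\rm(A1)--(A3)}, and let $\mu\in\BM$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\OP(f+d\mu,h_1,h_2)$ has a solution.
\item[(b)] There is $v\in\KK$ with $[v]=\mu^h$.
\item[(c)] {\rm(A4)} holds, and there is $w\in\VV$ with $R|f(w)|<\infty$ and $-Lw=f(w)+\mu^h$.
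\end{enumerate}
The solution is then unique and equals the relaxed solution.

Moreover, whenever {\rm(A4)} holds, the relaxed solution $(u,\nu)$ satisfies $[u]=(\mu^h)^*$, and $(u,\nu_d)$ is the solution of the problem with datum $\mu_d+(\mu^h)^*$.
\end{theorem}

\begin{proof}
By \eqref{eq4.2}, (a) implies (b) with $v=u$.

Assume (b), and let $(u,\nu)$ be the relaxed solution. By \eqref{eq3.1}, $[u]$ lies between $\mu_c$ and $[v]=\mu^h$. Since $u\in\CC$, the charge $\mu^h$ lies between $\mu_c$ and $[u]$. So $[u]=\mu^h$ by \eqref{eq2.2}. Lemma \ref{lm.smooth} gives \eqref{eq4.1}, and (a) follows from \eqref{eq4.2}. Applying this implication to the problem without barriers and with datum $\mu^h$, we see that (b) also implies (c).

Now assume (A4). Let $w$ be the function defining $\sigma=(\mu^h)^*$. Choose $v_0\in\CC$ with $[v_0]=\mu^h$, and choose $v_1\in\KK$. The function $v=\med(v_0,w,v_1)$ lies between $v_0$ and $v_1$, so $v\in\CC$. It lies between $w$ and $v_1$, so $v\in\KK$ by (A1).

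For every $z\in\KK$, the charge $\sigma$ lies between $\mu^h$ and $[z]$, by \eqref{eq3.1}. Hence it lies between $\mu_c$ and $[z]$. Taking $z=v_1$ in the first statement gives $[v]=\med(\mu^h,\sigma,[v_1])=\sigma$. Taking $z=u$ in the second shows that $\sigma$ lies between $\mu_c$ and $[u]$. Since $[u]$ lies between $\mu_c$ and $[v]=\sigma$, we conclude that $[u]=\sigma$.

By Lemma \ref{lm.smooth}, $\nu_d$ is normal to $\CC$ at $u$. So $(u,\nu_d)$ solves the problem with datum $\mu_d+\sigma$. Finally, under (c) we have $\sigma=\mu^h$ by Corollary \ref{cor.min}, and $v$ is as required in (b).
\end{proof}

\begin{corollary}\label{cor.smooth}
Assume {\rm(A1)--(A3)}, and let $\mu\in\BM_0$. A solution in the sense of \cite[Definition 4.1]{K} exists if and only if $\KK\cap R\BM_0\neq\emptyset$. In that case it coincides with the solution of Theorem \ref{th.main}.
\end{corollary}

\begin{proof}
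That definition requires $u\in\KK$, $\nu\in\BM_0$, the equation and \eqref{eq4.1}. It therefore forces $u\in\KK\cap R\BM_0$. Conversely, if $v\in\KK\cap R\BM_0$, then $\mu^h=0=[v]$, so (b) holds. By \eqref{eq4.2}, the two notions of solution then coincide.
\end{proof}

\begin{example}\label{ex.dirac}
Let $L=\Delta$ in the unit ball of $\BR^d$, and let $G=R\delta_0$. Take $\mu=c\delta_0$, and $h_1=aG$, $h_2=bG$ a.e., where $a\le b$. Then $\mu^h=t\delta_0$ with $t=\med(a,c,b)$.

(i) Let $d\ge3$ and $f(y)=-|y|^{p-1}y$ with $p\ge d/(d-2)$. The equation with datum $t\delta_0$ is solvable only for $t=0$ \cite{BB}, and $t=0$ implies $0\in\KK$. So the obstacle problem is solvable if and only if $t=0$. For $a=0<b$ and $c>0$ it is unsolvable although (A4) holds. For $b=0<c$ it is solvable although the equation with datum $\mu$ is not.

(ii) Let $d=2$ and $f(y)=1-e^y$. The equation with datum $t\delta_0$ is solvable if and only if $t\le4\pi$ \cite{V}. Since $e^{aG}=|x|^{-a/2\pi}$, condition (A4) holds if and only if $a<4\pi$. So the obstacle problem is solvable if and only if $a<4\pi$ and $t\le4\pi$. Neither half of (c) implies the other.
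\end{example}

\begin{example}\label{ex.int}
Hypothesis (A3) cannot be omitted from Theorem \ref{th.main}; compare \cite{OP}. Let $L=d^2/dx^2$ on $(-1,1)$ with zero boundary values. Take $\mu=dx$, no barriers, and $f(x,y)=-y/|x|$ for $x\ne0$. Condition (b) holds with $v=0$. A solution would be nonnegative by comparison and of class $C^1$. Integrability of $u/|x|$ would force $u(0)=0$, and then $u'(0)=0$. But then $u''=u/|x|-1<0$ near $0$, which contradicts $u\ge0$.
\end{example}

\section{Obstacle problem without monotonicity}\label{sec5}

We now drop (A1). The implication (a)$\Rightarrow$(b) remains true by \eqref{eq4.2}. The next theorem gives the converse under a one-sided bound. Under (A1) this bound holds with $\omega=|f(v)|$.

\begin{theorem}\label{th.non}
Assume {\rm(A2), (A3)}. Suppose there are $v\in\CC$ with $[v]=\mu^h$ and $\omega\ge0$ with $R\omega<\infty$ such that, for a.e.\ $x$,
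\[
f(x,y)\le\omega(x)\mbox{ if }v(x)\le y\le h_2(x),\qquad f(x,y)\ge-\omega(x)\mbox{ if }h_1(x)\le y\le v(x).
\]
Then $\OP(f+d\mu,h_1,h_2)$ has a largest and a smallest solution.
\end{theorem}

\begin{proof}
By symmetry it suffices to construct the largest solution. Replace $f(x,y)$ by $f(x,\med(h_1(x),y,h_2(x)))$ and translate by $v$. Both operations preserve (A2) and (A3). We may thus assume that $0\in\CC$, $\mu^h=0$, and
\begin{equation}\label{eq5.1}
f(x,y)\le\omega(x)\mbox{ for }y\ge0,\qquad f(x,y)\ge-\omega(x)\mbox{ for }y\le0 .
\end{equation}
By \eqref{eq4.2}, $(u,\nu)$ is a solution with datum $\mu$ if and only if $(u,\nu+\mu_c)$ is a solution with datum $\mu_d$. So we may also assume that $\mu\in\BM_0$. All charges below are then smooth.

Put $u_0=R(\mu^++\omega)$. Given $u_n$, define
\[
f_n(x,y)=\max\{f(x,z):y\wedge u_n(x)\le z\le u_n(x)\}.
\]
This function satisfies (A1)--(A3). Let $(u_{n+1},\nu_{n+1})$ be the solution of $\OP(f_n+d\mu,h_1,h_2)$, and put $\rho_{n+1}=f_n(u_{n+1})$. We check by induction that this solution exists and that $u_{n+1}\le u_n$.

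On $\{u_n\ge0\}$ we have $|f_n(0)|\le\omega$. The set $\{u_n<0\}$ is empty for $n=0$, and for $n\ge1$ we have $-\omega\le f_n(0)=f(u_n)\le\rho_n$ on it. So $R|f_n(0)|<\infty$, and Theorem \ref{th.main} gives the solution. On $\{u_1>u_0\}$ we have $\rho_1\le\omega$ and $\nu_1\le0$. For $n\ge1$, on $\{u_{n+1}>u_n\}$ we have $\rho_{n+1}=f(u_n)\le\rho_n$ and $\nu_{n+1}\le0\le\nu_n$. In both cases Lemma \ref{lm.sign}(i) gives $u_{n+1}\le u_n$. In particular,
\begin{equation}\label{eq5.2}
\rho_n(x)=\max\{f(x,z):u_n(x)\le z\le u_{n-1}(x)\}.
\end{equation}

By \eqref{eq5.1} and \eqref{eq5.2}, $\rho_n\le\omega$ on $\{u_n\ge0\}$ and $\rho_n\ge-\omega$ on $\{u_n\le0\}$. Put $\xi_n=\med(-\omega,\rho_n,\omega)$ and $b_n=\xi_n-\rho_n-\nu_n$. Both $\xi_n-\rho_n$ and $-\nu_n$ are $\ge0$ on $\{u_n>0\}$ and $\le0$ on $\{u_n<0\}$, and $\xi_n=\rho_n$ on $\{u_n=0\}$. Hence $|b_n|\ge|\xi_n-\rho_n|$. Lemma \ref{lm.sign}(ii), applied to $-Lu_n+b_n=\mu+\xi_n$, yields
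\[
-Lu_n^\pm\le\mu^\pm+\omega,\qquad R|\rho_n|\le R(|\mu|+3\omega).
\]
By Lemma \ref{lm.mon}, $u_n\searrow u\in\CC$ q.e. All the functions $|u_n|$ and $|u|$ are bounded by $p=R(|\mu|+\omega)$, so $[u]=0$. By \eqref{eq5.2} and (A2), $\rho_n\to f(u)$ a.e. Fatou's lemma gives $u\in\KK$. Put $\nu=-Lu-f(u)-\mu\in\BM_0$.

Let $\Phi=\sup_{|y|\le p}|f(\cdot,y)|$, and take $e$ from Lemma \ref{lm.test}(ii). On $\{e>1/j\}$ we have $|\rho_n|\le je\Phi$. Let $z\in\CC$. On $\{u>z\}\cap\{e>1/j\}$ we have $-Lu_n\le\mu+\rho_n$ for all $n\ge1$. On $\{u_i<z\}\cap\{e>1/j\}$ the reverse inequality holds for $n\ge i\ge1$. Applying Lemma \ref{lm.loc} and letting $i,j\to\infty$, we get $\nu\le0$ on $\{u>z\}$ and $\nu\ge0$ on $\{u<z\}$. So $(u,\nu)$ is a solution.

Let $(u',\nu')$ be any solution. Then $u'\le u_0$, by the argument used for $u_1$. Suppose that $u'\le u_n$. On $\{u'>u_{n+1}\}$ we have $f(u')\le\rho_{n+1}$ by \eqref{eq5.2}, and $\nu'\le0\le\nu_{n+1}$. So $u'\le u_{n+1}$ by Lemma \ref{lm.sign}(i). Hence $u'\le u$.
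\end{proof}

\begin{corollary}\label{cor.sign}
Assume {\rm(A2), (A3)} and the sign condition $yf(x,y)\le0$. Suppose that, for every $v\in\KK$, the function $\omega_v=\sup_{0\le t\le1}|f(tv)|$ has a finite potential. Then conditions {\rm(a)} and {\rm(b)} of Theorem \ref{th.main} are equivalent.
\end{corollary}

\begin{proof}
If (b) holds, apply Theorem \ref{th.non} with $\omega=\omega_v$.
\end{proof}

\begin{example}\label{ex.sign}
The sign condition alone is not enough, even for $\mu=0$. Let $L=d^2/dx^2$ on $(0,1)$ with zero boundary values. Put $\phi(x)=x(1-x)$, $h_1=\phi$, $h_2=2\phi$, and
\[
f(x,y)=-\phi(x)^{-2}\big(1-|y/\phi(x)-1|\big)^+ .
\]
Then (A2), (A3) and the sign condition hold, and (b) holds with $v=2\phi$. A solution would satisfy $-L(u-\phi)=f(u)+\nu-2\le0$ on $\langle u>\phi\rangle$. By Lemma \ref{lm.sign}(i), $u=\phi$. But $R|f(\phi)|=R\phi^{-2}=\infty$, so there is no solution.
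\end{example}

We do not have an exact criterion for nonlinearities that satisfy only the sign condition.

\section{Lewy--Stampacchia type inequality and stability results}\label{sec6}

The first result extends \cite[Theorem 5.1]{K} to general data. For the concentrated part, the inequality becomes an equality.

\begin{theorem}
Let $(u,\nu)$ be a relaxed solution of $\OP(f+d\mu,h_1,h_2)$, and suppose that $h_1\in\KK$. Put $\eta=f(h_1)+\mu+Lh_1$. Then
\[
\nu_d^+\le\one_{\{u=h_1\}}\,\eta_d^-,\qquad\nu_c^+=\eta_c^- .
\]
\end{theorem}

\begin{proof}
Let $w=u-h_1\ge0$. By normality, $\nu_d^+$ is carried by $\{w=0\}$. On that set, Lemma \ref{lm.kato}(ii) gives $\eta_d+\nu_d=(-Lw)_d\le0$. This proves the inequality. By \eqref{eq3.1} we have $[h_1]\le[u]\le\mu_c\vee[h_1]$. Hence $([u]-\mu_c)^+=([h_1]-\mu_c)^+$, which is the stated equality.
\end{proof}

The last result has the form of the $L^1$-contraction principle of Brezis and Strauss \cite{BS}. We write $\|\cdot\|$ for the total variation norm.

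\begin{proposition}
Under the assumptions of Proposition \ref{pr.con},
\begin{equation}\label{eq6.1}
|u_1-u_2|+R|f(u_1)-f(u_2)|+R|\nu_1-\nu_2|\le R|\mu_1-\mu_2| .
\end{equation}
In the setting of Remark \ref{rem.borel}, assume {\rm(A1)} and let $(u,\nu)$ be a relaxed solution. If $\mu$ and $Lv$ are Borel measures for some $v\in\KK$, then $\nu$ is a Borel measure and
\begin{equation}\label{eq6.2}
\|\nu\|+\|f(u)-f(v)\|_{L^1}\le\|\mu+f(v)+Lv\| .
\end{equation}
\end{proposition}

\begin{proof}
To get \eqref{eq6.1}, add the two inequalities of Proposition \ref{pr.con} and apply $R$. By \eqref{eq1.3} and Remark \ref{rem.borel}, $\nu$ is a Borel measure. By transience there are $\phi_j\ge0$ with $R\phi_j\nearrow1$. Integrate \eqref{eq1.3} against $\phi_j\cdot m$, use the symmetry of the Green function, and let $j\to\infty$. This gives \eqref{eq6.2}.
\end{proof}

The constant $1$ in \eqref{eq6.2} is optimal, since equality holds when $h_1=h_2=v$. The bounds for smooth data in \cite[Proposition 4.6]{K} have the constant $4$.

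\end{document}
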